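\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\SymAut{SymAut}
\DeclareMathOperator\SymOut{SymOut}
\DeclareMathOperator\LB{LB}
\DeclareMathOperator\FR{FR}
\DeclareMathOperator\ad{ad}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Nonpositive curvature for loop braid groups}
\author{Claude}
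\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The loop braid group $\LB_n$ is the group of motions of $n$ unlinked circles in $3$-space.
We determine when it is nonpositively curved.
For $n\geq 3$, no finite-index subgroup of $\LB_n$ acts geometrically on a space with an invariant conical bicombing.
Thus $\LB_n$ is not virtually CAT(0), Helly, or hierarchically hyperbolic.
The critical case is $n=3$, and there the obstruction disappears once the meridians are given finite order.
In fact, we show that the automorphism group of any free product of three finite groups acts geometrically on a CAT(0) $2$-complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating questions and main results}
Let $G=G_1*\cdots*G_n$, where each $G_i$ is a nontrivial finite group or is infinite cyclic.
An automorphism of $G$ is \emph{symmetric} if it permutes the conjugacy classes of the subgroups $G_i$.
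We write $\SymAut(G)$ for the group of symmetric automorphisms and $\SymOut(G)$ for its image in $\Out(G)$.
If all the $G_i$ are finite, then $\SymAut(G)=\Aut(G)$.
If all are infinite, then $G$ is the free group $F_n$, and Goldsmith \cite{goldsmith} identified $\SymAut(F_n)$ with the group of motions of the $n$-component unlink.
The \emph{loop braid group} $\LB_n$, also called the welded braid group, is the subgroup of index $2^n$ which preserves the orientations of the components.
The \emph{McCool group} is the subgroup of $\LB_n$ which also preserves their order.
See \cite{damiani} for a survey.

These groups lie between two groups with very different geometry, namely $B_n\leq\LB_n\leq\Aut(F_n)$.
The braid group $B_n$ is a Helly group \cite{huang-osajda}.
On the other hand, $\Aut(F_n)$ is not CAT(0) for $n\geq3$ \cite{gersten}.
It is natural to ask on which side the loop braid groups fall.

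\begin{question}\label{ques:main}
For which $n$ is $\LB_n$ nonpositively curved?
For instance, when is it CAT(0), Helly, or hierarchically hyperbolic?
\end{question}

We treat these notions together.
An isometric action of a group $\Gamma$ on a metric space $X$ is \emph{geometric} if it is cobounded and the set $\{\gamma: d(o,\gamma o)\leq r\}$ is finite for all $o\in X$ and $r>0$.

\begin{definition}\label{def:conical}
A group $\Gamma$ is \emph{conical} if it acts geometrically on a metric space $X$ in which each ordered pair of points $p,q$ is joined by a chosen constant-speed geodesic $\sigma_{p,q}:[0,1]\to X$, such that $\gamma\sigma_{p,q}=\sigma_{\gamma p,\gamma q}$ for all $\gamma\in\Gamma$, and such that for some constant $C$,
\begin{equation}\label{eqn:conical}
d\big(\sigma_{p,q}(\tau),\sigma_{p',q'}(\tau)\big)\leq\max\{d(p,p'),d(q,q')\}+C
\end{equation}
for all $p,q,p',q'\in X$ and $\tau\in[0,1]$.
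\end{definition}

Inequality \eqref{eqn:conical} is weaker than the usual conical inequality of Descombes-Lang \cite{descombes-lang}.
CAT(0) groups are conical.
Lang \cite[Prop~3.8]{lang} proved that every injective metric space has a conical bicombing which is invariant under all isometries.
Helly groups \cite{helly} and hierarchically hyperbolic groups \cite{hhp} act geometrically on injective spaces, so they are conical too.
Our first result answers Question \ref{ques:main}.

\begin{mainTheorem}\label{thm:loop}
For $n\geq3$, no finite-index subgroup of $\SymAut(F_n)$ is conical.
For $n\geq4$, no finite-index subgroup of $\SymOut(F_n)$ is conical.
\end{mainTheorem}

Both bounds are sharp, since the groups are virtually free for smaller $n$.

\begin{mainCorollary}\label{cor:loop}
For $n\geq3$, the loop braid group $\LB_n$ and the McCool group are not virtually CAT(0), virtually Helly, or virtually hierarchically hyperbolic.
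\end{mainCorollary}

The substance of Theorem \ref{thm:loop} lies in the two borderline groups $\SymAut(F_3)$ and $\SymOut(F_4)$.
In higher rank there are distorted centralizers, and a standard argument applies.
For the borderline groups we use the following criterion.
Call a subgroup $H\leq\Gamma$ a \emph{virtual centralizer} if it has finite index in the centralizer of a finite subset of $\Gamma$.

\begin{mainTheorem}\label{thm:shear}
Let $H_1,H_2\leq\Gamma$ be virtual centralizers which are non-elementary hyperbolic groups.
Suppose $t_i\in\Gamma$ centralizes $H_i$ for $i=1,2$, and that $t_1t_2$ is an infinite order element of $H_1\cap H_2$.
Then $\Gamma$ is not conical.
\end{mainTheorem}

When we apply Theorem \ref{thm:shear} to $\LB_3$, the element $t_1t_2$ is conjugation by a meridian.
This suggests making the meridians torsion, that is, replacing the fundamental group of the link complement with an orbifold fundamental group.

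\begin{question}\label{ques:orbifold}
Does $\SymAut(G)$ become nonpositively curved when some of the factors $G_i$ are finite?
\end{question}

One case is known.
The group $\Aut(\Z/2\Z*\Z/2\Z*\Z/2\Z)$ is isomorphic to $\Aut(F_2)$, and Piggott-Ruane-Walsh \cite{prw} proved that it is CAT(0).
They used a $2$-complex of Brady \cite{brady}, which is tied to the braid group $B_4$ (see also Crisp-Paoluzzi \cite{crisp-paoluzzi}).
In the other direction, Cunningham \cite{cunningham} proved that for a free product of at least four copies of $\Z/2\Z$, the McCullough-Miller complex has no equivariant CAT(0) metric.
We give the full answer to Question \ref{ques:orbifold}.

\begin{mainTheorem}\label{thm:classification}
Let $G=G_1*\cdots*G_n$, where each $G_i$ is a nontrivial finite group or is infinite cyclic.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\SymAut(G)$ is CAT(0).
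\item Some finite-index subgroup of $\SymAut(G)$ is conical.
\item Either $n\leq2$, or $n=3$ and all three factors are finite.
\end{enumerate}
\end{mainTheorem}

\subsection{Key idea: reflections of the stable norm}
A geometric action assigns a stable length $\|\gamma\|$ to each element $\gamma$.
Suppose that $H$ is a hyperbolic virtual centralizer, that $y\in H$ has infinite order, and that $t$ centralizes $H$.
We show that if $H$ is non-elementary, then
\[
\|y^at^b\|=\|y^{-a}t^b\|\qquad\text{for all }a,b\in\Z.
\]
No element of $\Gamma$ needs to induce this reflection.
It comes from quasigeodesics in $H$ which read first $y^{-a}$, then $y^a$, and then $y^{-a}$ again.
Inequality \eqref{eqn:conical} bounds what happens in the middle of such a path by what happens at its two ends.

In Theorem \ref{thm:shear}, the subgroups $H_1$ and $H_2$ give two different reflections of $\langle t_1,t_2\rangle$, both of which invert $t_1t_2$.
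Their product is a shear, and no norm is invariant under a shear.
This last step is in the spirit of Gersten's argument for $\Aut(F_n)$ \cite{gersten}, where the equalities between lengths come from conjugacies and the contradiction comes from Euclidean geometry.
We also note that Munro-Petyt \cite{munro-petyt} use flats which branch in many directions to rule out coarse median structures.
Their obstruction bears on hierarchical hyperbolicity, but it applies to some CAT(0) groups, so it cannot detect that a group fails to be conical.

\subsection{Proof idea of Theorem \ref{thm:classification}}
The negative cases follow from the same argument as Theorem \ref{thm:loop}.
For three finite factors, we write the group generated by partial conjugations as the direct limit of a complex of groups.
The underlying complex consists of one equilateral triangle and six right triangles.
The link condition reduces to the fact that the two factors and the diagonal of $G_j\times G_j$ pairwise intersect trivially.
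The construction is modeled on Brady's complex, but it makes no use of braid groups.

\subsection{Remaining questions}
Our proof needs the multiplicative constant in \eqref{eqn:conical} to equal $1$, so it does not address weaker notions of nonpositive curvature in rank three.
Guti\'errez-Krsti\'c \cite{gutierrez-krstic} found a regular language of normal forms for the McCool groups, and we leave the following open.

\begin{question}
Is $\LB_3$ automatic? Is it semihyperbolic?
\end{question}

Our criterion also says nothing about whether $\Out(G)$ is conical when $G$ is a free product of exactly four finite groups.

\subsection{Outline}
Section \ref{sec:prelim} collects facts about free products and about centralizers in conical groups.
In Section \ref{sec:shear}, we prove Theorem \ref{thm:shear}.
In Section \ref{sec:negative}, we find hyperbolic virtual centralizers in symmetric automorphism groups and deduce Theorem \ref{thm:loop} and Corollary \ref{cor:loop}.
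In Section \ref{sec:positive}, we build the CAT(0) complex and finish the proof of Theorem \ref{thm:classification}.

\section{Preliminaries}\label{sec:prelim}

In Section \ref{subsec:free-products}, we set up notation for partial conjugations and record two consequences of the normal form theorem.
In Section \ref{subsec:conical}, we recall why centralizers are quasiconvex.

\subsection{Partial conjugations}\label{subsec:free-products}
Let $G=G_1*\cdots*G_n$ be as in the introduction, and write $\ad(u)$ for the automorphism $x\mapsto uxu^{-1}$.
The centralizer of a nontrivial element of $G_i$ lies in $G_i$, and the centralizer of any nontrivial element of $G$ is finite or cyclic.
We say that a symmetric automorphism or outer automorphism is \emph{pure} if it preserves the conjugacy class of each subgroup $G_i$.
The pure elements form a finite-index subgroup.

\begin{lemma}\label{lem:complement}
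Suppose a free product $Q*D$ with $D\neq1$ is generated by $Q$ and $gDg^{-1}$.
Then $gDg^{-1}=qDq^{-1}$ for some $q\in Q$.
\end{lemma}
\begin{proof}
Write $g=qg_0d$ with $q\in Q$ and $d\in D$, where $g_0$ is either trivial or a reduced word that begins in $D$ and ends in $Q$.
Then $Q$ and $g_0Dg_0^{-1}$ generate $Q*D$.
Every element outside $Q$ therefore has the form
\[
q_0\,(g_0d_1g_0^{-1})\,q_1\cdots(g_0d_rg_0^{-1})\,q_r,
\]
where $r\geq1$ and $d_1,\ldots,d_r,q_1,\ldots,q_{r-1}$ are nontrivial.
If $g_0\neq1$, this word is reduced and has at least three syllables in $D$.
A nontrivial element of $D$ has no such form, so $g_0=1$.
\end{proof}

Now assume $n\geq3$, and let $Q_k$ be the subgroup generated by the factors other than $G_k$.
For $q\in Q_k$, let $\widehat\beta_k(q)$ be the automorphism that fixes $Q_k$ pointwise and maps each $x\in G_k$ to $q^{-1}xq$.
Let $\beta_k(q)\in\SymOut(G)$ be its outer class.
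The map $\widehat\beta_k$ is a homomorphism, and if $\psi\in\Aut(G)$ preserves both $Q_k$ and $G_k$, then
\begin{equation}\label{eqn:naturality}
\psi\,\widehat\beta_k(q)\,\psi^{-1}=\widehat\beta_k(\psi(q)).
\end{equation}

\begin{lemma}\label{lem:beta}
The homomorphism $\beta_k:Q_k\to\SymOut(G)$ is injective.
For $q\neq1$, the fixed subgroup of $\widehat\beta_k(q)$ is $Q_k$.
\end{lemma}
\begin{proof}
Since $Q_k$ contains two factors, its centralizer in $G$ is trivial.
So an inner automorphism that fixes $Q_k$ pointwise is trivial, which gives the first statement.
For the second, let $u=q_0x_1q_1\cdots x_rq_r$ with $r\geq1$, where $x_i\in G_k$ and $q_i\in Q_k$ are nontrivial except possibly for $q_0$ and $q_r$.
Its image is
\[
(q_0q^{-1})\,x_1\,(qq_1q^{-1})\cdots x_r\,(qq_r).
\]
This expression has the same form but a different first term, so it is not equal to $u$.
\end{proof}

\subsection{Centralizers in conical groups}\label{subsec:conical}
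Let $\Gamma$ be conical, with $X$, $\sigma$ and $C$ as in Definition \ref{def:conical}.
Every finite-index subgroup of $\Gamma$ is then conical as well.
Fix $o\in X$, and for $\gamma\in\Gamma$ put
\[
|\gamma|=d(o,\gamma o),\qquad \|\gamma\|=\lim_{k\to\infty}\frac{|\gamma^k|}{k}.
\]
The stable length $\|\cdot\|$ is conjugation invariant and satisfies $\|\gamma^k\|=|k|\,\|\gamma\|$.
It is subadditive on commuting elements.

The next lemma is the usual quasiconvexity of centralizers, due to Gersten-Short \cite{gersten-short} and Alonso-Bridson \cite{alonso-bridson}.
We give the short proof in our setting.

\begin{lemma}\label{lem:quasiconvex}
Let $H\leq\Gamma$ be a virtual centralizer.
\begin{enumerate}[label=(\roman*)]
\item The geodesics $\sigma_{ho,h'o}$ for $h,h'\in H$ lie in a bounded neighborhood of $Ho$.
\item The group $H$ is finitely generated, and the orbit map $H\to X$ is a quasi-isometric embedding.
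\item Suppose $H$ is hyperbolic, and fix a word metric on $H$. For every $r$ there is a $K$ such that if $h''\in H$ lies within $r$ of a word geodesic from $h$ to $h'$, then $h''o$ lies within $K$ of $\sigma_{ho,h'o}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $H$ is the full centralizer of a nonempty finite set $S$.
Let $D=\max_{s\in S}|s|$.
Each $s\in S$ moves $ho$ and $h'o$ by at most $D$.
By equivariance and \eqref{eqn:conical}, it moves every point $p$ of $\sigma_{ho,h'o}$ by at most $D+C$.
Choose $R$ so that $\Gamma o$ is $R$-dense, and choose $\gamma$ with $d(p,\gamma o)\leq R$.
Then $|\gamma^{-1}s\gamma|\leq D+C+2R$ for all $s\in S$.
Only finitely many tuples $(\gamma^{-1}s\gamma)_{s\in S}$ satisfy this bound; choose elements $\gamma_1,\ldots,\gamma_m$ realizing all of them.
Then $\gamma\in H\gamma_i$ for some $i$, and so $d(p,Ho)\leq R+\max_i|\gamma_i|$.

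Now cut $\sigma_{ho,h'o}$ into segments of length $1$, except for a shorter last segment.
Replace each cut point with a nearby point of $Ho$.
This gives a sequence in $H$ from $h$ to $h'$ whose consecutive terms differ by elements of a fixed finite set, which proves (ii).
By (ii), this sequence is a quasigeodesic in $H$ with uniform constants.
So (iii) follows from the stability of quasigeodesics in hyperbolic groups \cite[III.H.1.7]{bh}.
\end{proof}

\section{The shearing obstruction}\label{sec:shear}

In Section \ref{subsec:reflection}, we show that a hyperbolic virtual centralizer forces a reflection symmetry of the stable length.
In Section \ref{subsec:proof-shear}, we compose two such reflections to prove Theorem \ref{thm:shear}.

\subsection{One reflection}\label{subsec:reflection}

\begin{proposition}\label{prop:reflection}
Let $\Gamma$ be conical, and let $H\leq\Gamma$ be a non-elementary hyperbolic virtual centralizer.
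Let $y\in H$ have infinite order, and let $t\in\Gamma$ centralize $H$.
Then $\|y^at^b\|=\|y^{-a}t^b\|$ for all $a,b\in\Z$.
\end{proposition}
\begin{proof}
Choose $c\in H$ outside the maximal virtually cyclic subgroup containing $y$.
Then the quasigeodesics $\langle y\rangle$ and $c\langle y\rangle$ have no common endpoint in $\partial H$.
Hence $1$ lies within a bounded distance of every word geodesic from $y^i$ to $cy^j$, uniformly in $i,j\in\Z$.

Fix $a,b\in\Z$, and consider the elements
\[
h_0=y^a,\quad h_1=1,\quad h_2=c,\quad h_3=cy^a,\quad h_4=cy^ac,\quad h_5=cy^acy^{-a}
\]
of $H$.
Put $p_i=h_io$.
Since $t$ centralizes $H$, we have
\begin{equation}\label{eqn:three-distances}
d(p_0,t^bp_1)=d(p_4,t^bp_5)=|y^{-a}t^b|,\qquad d(p_2,t^bp_3)=|y^at^b|.
\end{equation}

Let $m=\sigma_{p_0,p_4}(1/2)$ and $m'=\sigma_{p_1,p_5}(1/2)$.
We claim that $m$ is uniformly close to $p_2$ and that $m'$ is uniformly close to $p_3$.
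We have
\[
(h_0,h_4)=(y^a,\;cy^a\cdot c),\qquad (h_1,h_5)=h_3\cdot(y^{-a}\cdot c^{-1},\;cy^{-a}).
\]
By the choice of $c$ and Lemma \ref{lem:quasiconvex}(iii), there is a constant $K$, independent of $a$, such that $p_1$ is within $K$ of $\sigma_{p_0,p_4}$ and $p_3$ is within $K$ of $\sigma_{p_1,p_5}$.
The distances $d(p_0,p_1)=|y^a|$ and $d(p_1,p_4)=|cy^ac|$ differ by at most $2|c|$.
So a point of $\sigma_{p_0,p_4}$ within $K$ of $p_1$ is within $K+|c|$ of the midpoint $m$.
As $d(p_1,p_2)=|c|$, we get $d(m,p_2)\leq2K+2|c|$.
Similarly, $d(p_1,p_3)=|cy^a|$ and $d(p_3,p_5)=|cy^{-a}|$ differ by at most $2|c|$, and so $d(m',p_3)\leq2K+|c|$.
This proves the claim.

By equivariance, $t^bm'$ is the midpoint of $\sigma_{t^bp_1,t^bp_5}$.
Thus \eqref{eqn:conical} and \eqref{eqn:three-distances} give $d(m,t^bm')\leq|y^{-a}t^b|+C$, and hence
\[
|y^at^b|=d(p_2,t^bp_3)\leq|y^{-a}t^b|+C+4K+3|c|.
\]
The error term does not depend on $a$ or $b$.
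Replacing $(a,b)$ with $(ka,kb)$, dividing by $k$, and letting $k\to\infty$ gives $\|y^at^b\|\leq\|y^{-a}t^b\|$.
The opposite inequality follows by replacing $a$ with $-a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shear}}\label{subsec:proof-shear}
Suppose $\Gamma$ is conical, and let $y=t_1t_2$.
Both $t_1$ and $t_2$ commute with $y$, and $t_1=yt_2^{-1}$.
We apply Proposition \ref{prop:reflection} first to $(H_2,y,t_2)$ and then to $(H_1,y,t_1)$.
For every $a\in\Z$, this gives
\[
\|y^at_1\|=\|y^{a+1}t_2^{-1}\|=\|y^{-a-1}t_2^{-1}\|=\|y^{-a-2}t_1\|=\|y^{a+2}t_1\|.
\]
It follows that $\|y^{2k}t_1\|=\|t_1\|$ for all $k\geq1$, and so
\[
2k\|y\|\leq\|y^{2k}t_1\|+\|t_1^{-1}\|=2\|t_1\|.
\]
Hence $\|y\|=0$.
However, $y$ has positive stable word length in the hyperbolic group $H_1$, and $H_1$ is quasi-isometrically embedded by Lemma \ref{lem:quasiconvex}(ii).
So $\|y\|>0$, a contradiction. \qed

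\section{Symmetric automorphism groups which are not conical}\label{sec:negative}

In Section \ref{subsec:centralizers}, we show that certain groups of partial conjugations are virtual centralizers.
In Section \ref{subsec:obstruction}, we apply the results of the previous sections to them.
In Section \ref{subsec:proof-loop}, we deduce Theorem \ref{thm:loop} and Corollary \ref{cor:loop}.

\subsection{Centralizers of partial conjugations}\label{subsec:centralizers}
Let $G=G_1*\cdots*G_n$ with $n\geq4$.
For $k\neq l$, let $P_{kl}$ be the subgroup generated by the factors other than $G_k$ and $G_l$.
The groups $\beta_k(P_{kl})$ and $\beta_l(P_{kl})$ commute, and the following lemma says that each is virtually the centralizer of the other.

\begin{lemma}\label{lem:centralizer}
Suppose $P=P_{kl}$ is not virtually cyclic, and let $P_0\leq P$ be a normal subgroup of finite index.
Then $\beta_l(P)$ has finite index in the group of pure elements of $\SymOut(G)$ that centralize $\beta_k(P_0)$.
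\end{lemma}
\begin{proof}
Let $\Phi$ be pure and centralize $\beta_k(P_0)$.
Choose a representative $\varphi$ with $\varphi(G_l)=G_l$.

We first show that $\varphi$ commutes with $\widehat\beta_k(p)$ for each $p\in P_0$.
We know that
\[
\varphi\,\widehat\beta_k(p)\,\varphi^{-1}=\ad(u)\,\widehat\beta_k(p)
\]
for some $u\in G$.
Both $\widehat\beta_k(p)$ and the left side fix $G_l$ pointwise, so $u$ centralizes $G_l$ and hence $u\in G_l$.
Since $\varphi$ is pure, the equation descends to $G/\langle\langle P\rangle\rangle=G_k*G_l$, where $\widehat\beta_k(p)$ acts trivially.
So $u$ is central in $G_k*G_l$, which forces $u=1$.

By Lemma \ref{lem:beta}, it follows that $\varphi(Q_k)=Q_k$.
By Lemma \ref{lem:complement}, we may compose $\varphi$ with an inner automorphism to get a representative $\psi$ of $\Phi$ that preserves both $Q_k$ and $G_k$.
For $p\in P_0$, equation \eqref{eqn:naturality} gives $\beta_k(\psi(p))=\beta_k(p)$.
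Thus $\psi$ fixes $P_0$ pointwise by Lemma \ref{lem:beta}.
Since $P_0$ is normal in $P$, the element $\psi(p)^{-1}p$ centralizes $P_0$ for every $p\in P$.
As $P_0$ is not virtually cyclic, its centralizer in $G$ is trivial.
Hence $\psi$ fixes $P$ pointwise.

Finally, $Q_k=P*G_l$ is generated by $P$ and $\psi(G_l)$.
The subgroups $\psi(G_l)$ and $G_l$ are conjugate in $G$, and the retraction $G\to Q_k$ shows that they are conjugate in $Q_k$.
By Lemma \ref{lem:complement}, $\psi(G_l)=p^{-1}G_lp$ for some $p\in P$.
Then $\widehat\beta_l(p)^{-1}\psi$ fixes $P$ pointwise and preserves $G_k$ and $G_l$.
There are only finitely many such automorphisms, since $\Aut(G_k)$ and $\Aut(G_l)$ are finite.
\end{proof}

\subsection{Applying the obstruction}\label{subsec:obstruction}
We handle automorphisms and outer automorphisms at the same time.
Extending an automorphism of $Q_n=G_1*\cdots*G_{n-1}$ by the identity on $G_n$ defines a homomorphism
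\[
\iota:\SymAut(Q_n)\to\SymOut(G).
\]
It is injective.
Indeed, if such an extension equals $\ad(u)$, then $u$ centralizes $G_n$ and normalizes $Q_n$, so $u=1$.
The image of $\iota$ contains $\beta_k(P_{kn})$ for each $k<n$.
It also contains $\beta_n(Q_n)$, because $\iota(\ad(q))=\beta_n(q)$.

\begin{proposition}\label{prop:negative}
Suppose that $n\geq5$, or that $n=4$ and $G_1\cong\Z$.
Let $\Sigma\leq\SymOut(G)$ be any subgroup containing the image of $\iota$.
Then no finite-index subgroup of $\Sigma$ is conical.
\end{proposition}
\begin{proof}
Suppose that $\Gamma\leq\Sigma$ is conical and has finite index.
We may assume that all its elements are pure.

Let $k<n$, and suppose $P_{kn}$ is not virtually cyclic.
Put $H^k=\beta_n(P_{kn})\cap\Gamma$.
This group is isomorphic to a finite-index subgroup of the virtually free group $P_{kn}$, so it is non-elementary hyperbolic.
Choose a finite-index normal subgroup $P_0\leq P_{kn}$ with $\beta_k(P_0)\leq\Gamma$.
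By Lemma \ref{lem:centralizer}, $H^k$ has finite index in the $\Gamma$-centralizer of the finitely generated group $\beta_k(P_0)$.
Thus $H^k$ is a virtual centralizer in $\Gamma$.

First suppose that $n=4$ and $G_1=\langle x\rangle\cong\Z$.
Neither $P_{24}=G_1*G_3$ nor $P_{34}=G_1*G_2$ is virtually cyclic, so the previous paragraph applies to $H^2$ and $H^3$.
The elements $\beta_2(x)$, $\beta_3(x)$, $\beta_4(x)$ commute, and since $x$ is central in $G_1$, we have
\[
\widehat\beta_2(x)\,\widehat\beta_3(x)\,\widehat\beta_4(x)=\ad(x^{-1}).
\]
Choose $N\geq1$ such that $\beta_i(x)^N\in\Gamma$ for $i=2,3,4$.
The element $\beta_2(x)^{-N}$ centralizes $H^2$, and $\beta_3(x)^{-N}$ centralizes $H^3$.
Their product is $\beta_4(x)^N$, which is an infinite order element of $H^2\cap H^3$.
This contradicts Theorem \ref{thm:shear}.

Now suppose that $n\geq5$.
Take $k=n-1$, so that $P_{kn}$ contains $G_1*G_2*G_3$.
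Choose nontrivial elements $g_i\in G_i$ for $i=1,2,3$, and put $w=g_1g_2$.
Choose $N\geq1$ such that $\gamma=\beta_3(w)^N$ and $h=\beta_n(g_1g_3)^N$ lie in $\Gamma$.
By \eqref{eqn:naturality},
\[
\gamma^jh\gamma^{-j}=\beta_n\big(g_1w^{-jN}g_3w^{jN}\big)^N\in H^k.
\]
The word $g_1w^{-jN}g_3w^{jN}$ is cyclically reduced with $4jN+2$ syllables.
So the stable word length of $\gamma^jh\gamma^{-j}$ in $H^k$ tends to infinity with $j$.
By Lemma \ref{lem:quasiconvex}(ii), $\|\gamma^jh\gamma^{-j}\|$ also tends to infinity.
This contradicts conjugation invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loop} and Corollary \ref{cor:loop}}\label{subsec:proof-loop}
For $n\geq3$, apply Proposition \ref{prop:negative} with $G=F_{n+1}$ and $\Sigma=\iota(\SymAut(F_n))$.
For $n\geq4$, apply it with $G=F_n$ and $\Sigma=\SymOut(F_n)$.
This proves Theorem \ref{thm:loop}.
Corollary \ref{cor:loop} follows, since $\LB_n$ and the McCool group have finite index in $\SymAut(F_n)$. \qed

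\section{A CAT(0) complex for three factors}\label{sec:positive}

Throughout Sections \ref{subsec:presentation}--\ref{subsec:links}, we let $G=G_1*G_2*G_3$, where the factors are either all finite or all infinite cyclic.
The letters $i,j,k$ always denote the three indices in some order.
Our goal is the following.

\begin{proposition}\label{prop:complex}
The group $\SymAut(G)$ acts cocompactly by isometries on a piecewise Euclidean CAT(0) $2$-complex $Y$.
If the factors are finite, then the action is geometric.
If $G=F_3$, then the vertex stabilizers are virtually $\Z^2$.
\end{proposition}

We recall a presentation in Section \ref{subsec:presentation}, define $Y$ in Section \ref{subsec:complex}, and check the link condition in Section \ref{subsec:links}.
We then prove Theorem \ref{thm:classification} in Section \ref{subsec:proof-classification}.

\subsection{The presentation}\label{subsec:presentation}
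Let $A_{ij}=\widehat\beta_i(G_j)\cong G_j$, and let $\FR(G)\leq\SymAut(G)$ be generated by these six subgroups.
Put
\[
T_j=A_{ij}\times A_{kj}\cong G_j\times G_j,\qquad
\Delta_j=\{\widehat\beta_i(g)\widehat\beta_k(g):g\in G_j\}\leq T_j.
\]
The three subgroups $A_{ij}$, $A_{kj}$ and $\Delta_j$ of $T_j$ pairwise intersect trivially.
Let $\Omega$ be the finite group of automorphisms of $G$ that permute the subgroups $G_1,G_2,G_3$.

We use the following description, which is due to Fouxe-Rabinovitch \cite{fouxe-rabinovitch} for finite factors and to McCool \cite{mccool} for $F_3$ (see also \cite{gilbert,mccullough-miller}).
We have $\SymAut(G)=\FR(G)\rtimes\Omega$, and
\begin{equation}\label{eqn:presentation}
\FR(G)\cong\big(T_1*T_2*T_3\big)\big/\big\langle\big\langle\,[\Delta_k,A_{ij}]:\{i,j,k\}=\{1,2,3\}\,\big\rangle\big\rangle.
\end{equation}
The subgroup generated by $\Delta_k$ and $A_{ij}$ is their direct product.
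Indeed, $\Delta_k$ acts trivially on the quotient $G_i*G_j$ of $G$, while $A_{ij}$ acts faithfully on it.

\subsection{The complex}\label{subsec:complex}
Start with a Euclidean equilateral triangle with vertices $v_1,v_2,v_3$.
For each ordered pair $(k,j)$, attach a Euclidean triangle $v_kw_{kj}v_j$ along the side $v_kv_j$, with angles
\[
\pi/3\ \text{ at }v_k,\qquad \pi/2\ \text{ at }w_{kj},\qquad \pi/6\ \text{ at }v_j.
\]
Call the resulting complex $E$.
It is contractible, and each side of the equilateral triangle lies in three triangles.
We assign a subgroup of $\FR(G)$ to each cell of $E$ as follows:
\begin{itemize}
\item the vertex $v_j$ gets $T_j$, and the vertex $w_{kj}$ gets $\Delta_k\times A_{ij}$;
\item the edge $v_kw_{kj}$ gets $\Delta_k$, and the edge $w_{kj}v_j$ gets $A_{ij}$;
\item all other cells get the trivial group.
\end{itemize}
This is a simple complex of groups, and by \eqref{eqn:presentation} its direct limit is $\FR(G)$.
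Let
\[
Y=(\FR(G)\times E)/\sim
\]
be its development.
Here $(f,p)\sim(f',p)$ if $f^{-1}f'$ lies in the group of the smallest cell containing $p$.
Since $E$ is simply connected and $\FR(G)$ is the direct limit, $Y$ is connected and simply connected \cite[II.12.20]{bh}.
The group $\FR(G)$ acts on $Y$ with strict fundamental domain $E$, and the stabilizers of the cells of $E$ are the assigned groups.

The group $\Omega$ acts isometrically on $E$ by permuting indices.
Conjugation by $\omega\in\Omega$ takes the group of each cell to the group of its image.
So the formula $\omega\cdot(f,p)=(\omega f\omega^{-1},\omega p)$ extends the action on $Y$ to $\SymAut(G)$.

\subsection{The link condition}\label{subsec:links}

\begin{lemma}\label{lem:links}
Every embedded cycle in a vertex link of $Y$ has length at least $2\pi$.
\end{lemma}
\begin{proof}
The link of $w_{kj}$ is a complete bipartite graph whose edges have length $\pi/2$.
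It remains to consider the link of $v_j$.

The two sides $v_jv_i$ and $v_jv_k$ have trivial stabilizer.
Each therefore contributes a copy of $T_j$ to the vertex set of the link.
We call these two copies the \emph{layers}, and write their vertices as $(f,i)$ and $(f,k)$ for $f\in T_j$.
Every other vertex of the link corresponds to a coset in $T_j$ and is adjacent to only one layer.
The vertex $(f,k)$ has valence three.
It is joined to
\begin{itemize}
\item the vertex $(f,i)$, by an edge of length $\pi/3$;
\item the vertex $(fA_{ij},k)$, by an edge of length $\pi/6$;
\item the vertex $(f\Delta_j,k)$, by an edge of length $\pi/3$.
\end{itemize}
The same holds with $i$ and $k$ exchanged.

Thus an embedded cycle is a cyclic sequence of three kinds of moves between layer vertices.
We measure their lengths in units of $\pi/3$.
A \emph{switch} changes the layer, keeps $f$, and has length $1$.
An \emph{$A$-move} multiplies $f$ on the right by a nontrivial element of $A_{ij}$ in layer $k$, or of $A_{kj}$ in layer $i$, and has length $1$.
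A \emph{$\Delta$-move} multiplies $f$ on the right by a nontrivial element of $\Delta_j$ and has length $2$.
Since the cycle is embedded, consecutive moves are of different kinds.
Since it closes up, the number of switches is even and the product of the multipliers is trivial.

Suppose the cycle has length at most $5$.
If it has no switches, then $A$-moves and $\Delta$-moves alternate, so there is exactly one of each.
If it has two switches, then they separate two nonempty runs of other moves, one in each layer, of total length at most $3$.
A run of two or more moves has length at least $3$.
So each run is a single move, and they are not both $\Delta$-moves.
In either case, two nontrivial elements from different subgroups among $A_{ij},A_{kj},\Delta_j$ have trivial product, which is impossible.
Finally, a cycle with four or more switches has at least four other moves, and so has length at least $8$.

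Hence every embedded cycle has length at least $6\cdot\pi/3=2\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
The complex $Y$ is simply connected, has finitely many shapes of cells, and satisfies the link condition by Lemma \ref{lem:links}.
So it is CAT(0) \cite[II.5.4--5.6]{bh}.
The action is cocompact, and each vertex stabilizer contains a conjugate of some $T_j$ or $\Delta_k\times A_{ij}$ with finite index.
For $G=F_3$, these groups are isomorphic to $\Z^2$.
For finite factors they are finite, so $Y$ is locally finite and the action is geometric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}\label{subsec:proof-classification}
CAT(0) groups are conical, so (i) implies (ii).

Suppose (iii) fails.
Then either $n\geq4$, or $n=3$ and some factor is infinite, in which case we may assume $G_1\cong\Z$.
Apply Proposition \ref{prop:negative} to the free product $G*\Z$, which has $n+1$ factors, with $\Sigma=\iota(\SymAut(G))$.
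It shows that (ii) fails.

Finally, suppose (iii) holds.
If $n=3$, then (i) is Proposition \ref{prop:complex}.
If $n=1$, then $\SymAut(G)$ is finite.
If $n=2$, then by Lemma \ref{lem:complement} every pure automorphism preserves both $G_1$ and $G_2$ after composing with an inner automorphism.
So the inner automorphisms have finite index in $\SymAut(G)$.
This group is therefore finitely generated and virtually free, and hence acts geometrically on a tree. \qed

\begin{remark}
The last paragraph shows that the first bound in Theorem \ref{thm:loop} is sharp, and that $\SymOut(F_n)$ is finite for $n\leq2$.
For $G=F_3$, the subgroups $\Delta_j$ generate the group of inner automorphisms.
By \eqref{eqn:presentation}, the image of $\FR(F_3)$ in $\Out(F_3)$ is then the free product of the three infinite cyclic groups $T_j/\Delta_j$.
So $\SymOut(F_3)$ is virtually free, and the second bound is sharp as well.
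\end{remark}

\end{document}
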